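\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ow}{\overline{\mathbf{w}}}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Prob}{Prob}

\title{On detecting harmonic oscillations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real signal is observed in white Gaussian noise at $N$ consecutive instants. It is either a combination of $d_n$ harmonic oscillations with given frequencies, or it contains $d_s$ further oscillations, with unknown frequencies, which put it at uniform distance at least $\rho$ from all such combinations. Juditsky and Nemirovski proved that a test based on the periodogram separates the two cases with risk at most $\alpha$ once $\rho\ge O(1)d^3\ln(2d)\sqrt{\ln(N/\alpha)/N}$, where $d=d_n+d_s$. We give a short, self-contained proof in which the properties of the required filter are read off a power of a $2\times2$ matrix. The proof has explicit constants and gives $d^2$ in place of $d^3\ln(2d)$.
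\end{abstract}

\section{Introduction}

This note concerns a detection problem studied by Juditsky and Nemirovski \cite{JN}. The entries $x_0^{N-1}=[x_0;\dots;x_{N-1}]$ of a real sequence $x$ are observed in noise:
\begin{equation}\label{obs}
y=x_0^{N-1}+\xi,\qquad \xi\sim\mathcal N(0,I_N).
\end{equation}
On the basis of $y$, one of the following has to be chosen.
\begin{itemize}
\item \emph{Nuisance hypothesis}: $x$ is a nuisance, that is, a combination of $d_n$ harmonic oscillations whose frequencies are given.
\item \emph{Signal hypothesis}: $x$ is a nuisance plus $d_s$ oscillations with arbitrary frequencies, and it differs from every nuisance by at least $\rho$ somewhere on $\{0,\dots,N-1\}$.
\end{itemize}
The test of \cite{JN} measures the distance from $y$ to the nuisances in the norm $\|F_N\,\cdot\,\|_\infty$, where $F_N$ is the unitary Discrete Fourier Transform. The main result there, Theorem 3.1, bounds both error probabilities by $\alpha$ when
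\begin{equation}\label{old}
\rho\ge O(1)\,d_*^3\ln(2d_*)\sqrt{\ln(N/\alpha)/N},\qquad d_*=d_n+d_s;
\end{equation}
here $O(1)$ denotes a positive absolute constant. All the difficulty lies in a deterministic fact, which \cite{JN} traces back to \cite{Nem}: every sum $s$ of $d$ oscillations satisfies
\begin{equation}\label{key}
\|s_0^{N-1}\|_\infty\le C(d)\,N^{-1/2}\|F_Ns\|_\infty. \tag{!}
\end{equation}

One proves \eqref{key} by finding a filter which reproduces $s$ and whose Fourier transform is small in $\ell_1$. The filter should be one-sided, since $|s_t|$ may be largest at an end of the observation window. In \cite[Lemma 6.1 and Appendix]{JN} it is built from averages of truncated geometric series. Their uniform norms are bounded by an explicit maximization over the circle, their $L_2$-distances to $1$ are bounded separately, and the two bounds are carried by induction through a product of $d$ factors. Together with a separate argument for small $N$, this gives $C(d)=O(1)d^3\ln(2d)$. One-sided filters whose dependence on $d$ is quadratic, up to logarithmic factors, were later obtained in \cite{HJNO,Ost}.

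A parallel development took place in Tur\'an's theory of power sums. Hal\'asz \cite{Hal} introduced there polynomials which vanish at $1$, are bounded by $1$ on the unit circle, and are close to $1$ at the origin. Lachance, Saff and Varga \cite{LSV} found that for degree less than $n$ the largest possible modulus at the origin is $\cos^n(\pi/(2n))$. K\'os \cite{Kos} and Denisov \cite{Den} used such polynomials to prove $|g(0)|\le O(1)\,d\,\|g\|_{L_2[0,1]}$ for sums $g$ of $d$ oscillations in continuous time. Erd\'elyi \cite{Erd} and Zhang \cite{Zha} reach bounds of this type through weighted estimates on a half-line, which then have to be localized to an interval.

Our proof uses none of these results. It rests on the following observation.
\begin{quote}
Let $R$ be the rotation of the plane by $\pi/(2n)$, and let $\psi(\zeta)$ be the upper left entry of $[R\,\mathrm{Diag}(1,\zeta)]^n$. Then $|\psi|\le1$ on the unit circle, where the matrix is unitary; $\psi(1)=0$, because the $n$ rotations add up to a right angle; and $\psi(0)=\cos^n(\pi/(2n))$.
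\end{quote}
If $s$ has frequencies $\omega_1,\dots,\omega_d$, the filter $\big(1-\prod_\ell\psi(e^{i\omega_\ell}\zeta)\big)^2$ then gives \eqref{key} with $C(d)=\pi^2d^2$.

We add three remarks.
\begin{itemize}
\item[A.] The observation above and the single estimate \eqref{l1} replace Lemmas 6.1 and 6.2 and the Appendix of \cite{JN}. There is no truncation error to control and no induction over frequencies. Neither small $N$ nor repeated frequencies need separate treatment.
\item[B.] Theorem 3.1 of \cite{JN} is recovered for the same test and the same hypotheses, with $d_*^2$ in place of $d_*^3\ln(2d_*)$. So is its extension to approximate oscillations, Theorem 3.2 of \cite{JN}. The order $d^2$ in \eqref{key} cannot be lowered.
\item[C.] Several ingredients are borrowed. The reduction of both theorems to \eqref{key} and the squaring of the filter are those of \cite{JN}. Annihilating the frequencies with polynomials of Hal\'asz type is the idea of \cite{Hal,Kos,Den}, and in view of those papers and \cite{HJNO,Ost} the order $d^2$ is to be expected. The existence of a polynomial with the properties of $\psi$ is due to \cite{LSV}. The matrix product is familiar from the ``quantum Zeno'' scheme of interaction-free measurement \cite{KWHZK}, and is a special $SU(2)$ nonlinear Fourier series (see \cite{AMT}). Our contribution is to notice that this product supplies the extremal polynomial at no cost, and to derive \eqref{key} from it directly.
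\end{itemize}

Section \ref{sec:problem} defines the testing problems, and Section \ref{sec:test} states the resolution bounds. Section \ref{sec:lower} records the sharpness of \eqref{key}. All proofs are in Section \ref{sec:proofs}; that of the main theorem consists of Sections \ref{sec:prelim} and \ref{sec:main}.

\section{Problem description}\label{sec:problem}

We keep the setting and notation of \cite{JN}. Let $\cS$ be the space of real sequences indexed by the integers, and let $\Delta$ be the shift, $(\Delta x)_t=x_{t-1}$. Denote by $\Omega_d$ the family of multisets $\w=\{\omega_1,\dots,\omega_d\}$ of reals which, modulo $2\pi$, are invariant under a change of sign. For $\w\in\Omega_d$ the polynomial
\[
p_\w(\zeta)=\prod_{\ell=1}^d\big(1-e^{i\omega_\ell}\zeta\big)
\]
is real; for $d=0$ it equals $1$. Exact and approximate oscillations with frequencies $\w$ form the sets
\[
\cS[\w]=\{x\in\cS:\ p_\w(\Delta)x=0\},\qquad
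\cS^{N,\epsilon}[\w]=\{x\in\cS:\ \|[p_\w(\Delta)x]_0^{N-1}\|_\infty\le\epsilon\}.
\]
Their unions over $\w\in\Omega_d$ are denoted $\cS_d$ and $\cS_d^{N,\epsilon}$. Frequencies may repeat, so oscillations with polynomial amplitudes are included. Since polynomials in $\Delta$ commute, $p_\w(\Delta)p_{\w'}(\Delta)$ annihilates $\cS[\w]+\cS[\w']$, and therefore
\begin{equation}\label{sum}
\cS_d+\cS_{d'}\subset\cS_{d+d'}.
\end{equation}

A set $\cZ$ of nuisances and a set $\cX$ of signals define two hypotheses on $x$ in \eqref{obs}:
\[
H_0=\cZ,\qquad
H_1(\rho)=\big\{x\in\cZ+\cX:\ \|[x-z]_0^{N-1}\|_\infty\ge\rho\ \text{ for all } z\in\cZ\big\}.
\]
Given $d_n$, $d_s$, $\ow\in\Omega_{d_n}$ and $\epsilon_n,\epsilon_s\ge0$, the four problems of \cite{JN} are
\[
\begin{array}{lll}
(P_1)\quad & \cZ=\{0\}\ \ (d_n=0),\quad & \cX=\cS_{d_s};\\[2pt]
(P_2) & \cZ=\cS[\ow], & \cX=\cS_{d_s};\\[2pt]
(N_1) & \cZ=\cS^{N,\epsilon_n}[\ow], & \cX=\cS_{d_s};\\[2pt]
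(N_2) & \cZ=\cS^{N,\epsilon_n}[\ow], & \cX=\cS^{N,\epsilon_s}_{d_s}.
\end{array}
\]
The \emph{risk} of a test is the supremum, over $x\in H_0\cup H_1(\rho)$, of the probability that it selects the wrong hypothesis.

\section{Basic test and upper resolution bounds}\label{sec:test}

Let $\Gamma_N$ be the set of $N$th roots of unity. For a sequence $x$, or a vector indexed by $0,\dots,N-1$, put
\[
[F_Nx](\mu)=N^{-1/2}\sum_{t=0}^{N-1}x_t\mu^t,\qquad\mu\in\Gamma_N.
\]
Fix $\alpha\in(0,1/2)$, and let $q_N(\alpha)>0$ be the $(1-\alpha)$-quantile of $\|F_N\xi\|_\infty$. The real and imaginary parts of each $[F_N\xi](\mu)$ are centered Gaussian with variance at most $1$. Hence $\Prob\{\|F_N\xi\|_\infty>q\}\le2Ne^{-q^2/4}$ for $q>0$, and
\begin{equation}\label{quant}
q_N(\alpha)\le2\sqrt{\ln(2N/\alpha)}\le\sqrt{8\ln(N/\alpha)}.
\end{equation}
The \emph{basic test} of \cite{JN} computes
\[
\Opt_\cZ(y)=\inf_{z\in\cZ}\|F_N(y-z_0^{N-1})\|_\infty.
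\]
It selects $H_0$ if $\Opt_\cZ(y)\le q_N(\alpha)$, and $H_1(\rho)$ otherwise.

\begin{theorem}\label{th:main}
Let $N\ge1$ and $d_*=d_n+d_s>0$. In problems $(P_1)$ and $(P_2)$, the basic test has risk at most $\alpha$ whenever
\begin{equation}\label{new}
\rho\ge20\,d_*^2\,q_N(\alpha)N^{-1/2}.
\end{equation}
\end{theorem}

Since $d_*^2\le2d_*^3\ln(2d_*)$, this contains \cite[Theorem 3.1]{JN}. Its form \eqref{old} follows by \eqref{quant}. In the same way, the next statement contains \cite[Theorem 3.2]{JN}.

\begin{theorem}\label{th:approx}
Let $N\ge1$ and $d_*=d_n+d_s>0$. In problems $(N_1)$ and $(N_2)$, the basic test has risk at most $\alpha$ whenever
\[
\rho\ge42\,d_*^2\,q_N(\alpha)N^{-1/2}
\qquad\text{and}\qquad
N^{d_n+1/2}\epsilon_n+N^{d_s+1/2}\epsilon_s\le q_N(\alpha).
\]
\end{theorem}

\section{A lower bound}\label{sec:lower}

The following fact is not needed for the theorems. It shows that the short proof of \eqref{key} loses only an absolute factor: the best $C(d)$ lies between $d^2/9$ and $\pi^2d^2$.

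\begin{proposition}\label{pr:lower}
For $d\ge1$ and $N\ge d^2$ there is $s\in\cS_d$ with $\|s_0^{N-1}\|_\infty=1$ and $\|F_Ns\|_\infty\le9d^{-2}N^{1/2}$.
\end{proposition}

This is a statement about \eqref{key} only. The lower resolution bound of \cite{JN}, which applies to all tests, is linear in $d_s$, and we do not improve it.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

We use two consequences of the identity $\sum_{\mu\in\Gamma_N}\mu^j=0$, $0<|j|<N$. For a sequence $s$ and a polynomial $f$ of degree less than $N$,
\begin{equation}\label{fourier}
s_t=N^{-1/2}\sum_{\mu\in\Gamma_N}[F_Ns](\mu)\,\mu^{-t}\quad(0\le t<N),
\qquad\qquad
\sum_{\mu\in\Gamma_N}f(\mu)=Nf(0).
\end{equation}

\begin{proposition}\label{pr:key}
For all positive integers $d$, $N$ and all $s\in\cS_d$,
\[
\|s_0^{N-1}\|_\infty\le\pi^2d^2N^{-1/2}\|F_Ns\|_\infty.
\]
\end{proposition}

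\begin{proof}
Let $s\in\cS[\w]$, $\w=\{\omega_1,\dots,\omega_d\}$. Put $n=\lceil N/(4d)\rceil$ and $\theta=\pi/(2n)$, so that $4d(n-1)\le N-1$ and $N\le4dn$.

\medskip\noindent
$1^0$. Define the polynomial
\[
\psi(\zeta)=e_1^T\,[R\,D(\zeta)]^n\,e_1,\qquad
R=\begin{bmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{bmatrix},\quad
D(\zeta)=\begin{bmatrix}1&0\\0&\zeta\end{bmatrix},\quad
e_1=\begin{bmatrix}1\\0\end{bmatrix}.
\]
It has the following properties:
\begin{itemize}
\item[(a)] $\deg\psi\le n-1$, because $D(\zeta)e_1=e_1$;
\item[(b)] $|\psi(\zeta)|\le1$ for $|\zeta|=1$, because $RD(\zeta)$ is then unitary;
\item[(c)] $\psi(1)=0$, because $R^n$ is the rotation by $\pi/2$;
\item[(d)] $\psi(0)=(e_1^TRe_1)^n=\cos^n\theta$, because $D(0)=e_1e_1^T$.
\end{itemize}
(For $n=1$ we get $\psi\equiv0$, which is allowed in what follows.)

\medskip\noindent
$2^0$. Set
\[
f(\zeta)=\prod_{\ell=1}^d\psi(e^{i\omega_\ell}\zeta),\qquad
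h(\zeta)=(1-f(\zeta))^2=\sum_{j\ge0}h_j\zeta^j.
\]
By (a), both $f$ and $h$ have degree at most $2d(n-1)\le(N-1)/2$. By (c), the $\ell$th factor of $f$ is divisible by $1-e^{i\omega_\ell}\zeta$, so $p_\w$ divides $f$. Thus $f(\Delta)s=0$, and $h(\Delta)s=s$. By (b), on the unit circle we have $|h|=1-2\,\mathrm{Re}f+|f|^2\le2(1-\mathrm{Re}f)$. Summing over $\Gamma_N$ and using \eqref{fourier} and (d), we get
\begin{equation}\label{l1}
\sum_{\mu\in\Gamma_N}|h(\mu)|\le2N(1-\cos^{nd}\theta)\le2Nnd\,(1-\cos\theta)\le Nnd\,\theta^2=\frac{\pi^2dN}{4n}\le\pi^2d^2.
\end{equation}

\medskip\noindent
$3^0$. Let $(N-1)/2\le t\le N-1$. The identity $s_t=\sum_jh_js_{t-j}$ involves only indices in $\{0,\dots,N-1\}$, so \eqref{fourier} and \eqref{l1} give
\[
|s_t|=N^{-1/2}\Big|\sum_{\mu\in\Gamma_N}[F_Ns](\mu)\,\mu^{-t}h(\mu)\Big|\le\pi^2d^2N^{-1/2}\|F_Ns\|_\infty.
\]
For the other half of the window, apply this bound to $s'_t=s_{N-1-t}$. Reversal of time only changes the signs of the frequencies, so $s'\in\cS_d$. Moreover $[F_Ns'](\mu)=\mu^{N-1}[F_Ns](\mu^{-1})$, so $\|F_Ns'\|_\infty=\|F_Ns\|_\infty$.
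\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}

Write $q=q_N(\alpha)$. The event $\|F_N\xi\|_\infty\le q$ has probability at least $1-\alpha$. We show that the test makes no error on this event.

\medskip\noindent
$1^0$. If $x\in H_0$, taking $z=x$ gives $\Opt_\cZ(y)\le\|F_N\xi\|_\infty\le q$, and $H_0$ is selected.

\medskip\noindent
$2^0$. If $x\in H_1(\rho)$, then for every $z\in\cZ$ we have $\|[x-z]_0^{N-1}\|_\infty\ge\rho$. Since $\cZ$ is a linear space, \eqref{sum} gives $x-z\in\cS_{d_*}$. By Proposition \ref{pr:key} and \eqref{new},
\begin{equation}\label{sep}
\|F_N(x-z)\|_\infty\ge\frac{20}{\pi^2}\,q\qquad\text{for all }z\in\cZ.
\end{equation}
Hence $\Opt_\cZ(y)\ge(20/\pi^2-1)q>q$, and $H_1(\rho)$ is selected. \qed

\subsection{Proof of Theorem \ref{th:approx}}

$1^0$. We first reprove \cite[Lemma 6.3]{JN}.

\begin{lemma}\label{lem:dec}
Let $\w\in\Omega_d$. Every $u\in\cS^{N,\epsilon}[\w]$ can be written as $u=s+v$ with $s\in\cS[\w]$ and $\|v_0^{N-1}\|_\infty\le N^d\epsilon$.
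\end{lemma}

\begin{proof}
The constant and leading coefficients of $p_\w$ are nonzero, so some $s\in\cS[\w]$ agrees with $u$ for $-d\le t\le-1$ (take $s=0$ if $d=0$). Put $v^0=v=u-s$ and $v^\ell=(1-e^{i\omega_\ell}\Delta)v^{\ell-1}$ for $1\le\ell\le d$. Then $v^\ell_t=0$ for $\ell-d\le t\le-1$. Thus, for $1\le\ell\le d$, we have $v^{\ell-1}_{-1}=0$ and $|v^{\ell-1}_t|\le|v^{\ell-1}_{t-1}|+|v^\ell_t|$, whence
\[
\|[v^{\ell-1}]_0^{N-1}\|_\infty\le N\|[v^{\ell}]_0^{N-1}\|_\infty.
\]
It remains to note that $v^d=p_\w(\Delta)u$.
\end{proof}

\noindent
$2^0$. Again write $q=q_N(\alpha)$. By the argument of Section \ref{sec:main}, it suffices to verify \eqref{sep} for $x\in H_1(\rho)$. Let $x=u+r$ with $u\in\cZ$, $r\in\cX$, and let $z\in\cZ$. Applying Lemma \ref{lem:dec} to $u$, $r$ and $z$ and using \eqref{sum}, we obtain
\[
x-z=s+v,\qquad s\in\cS_{d_*},\qquad
\|v_0^{N-1}\|_\infty\le2N^{d_n}\epsilon_n+N^{d_s}\epsilon_s\le2qN^{-1/2}.
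\]
Consequently $\|F_Nv\|_\infty\le2q$ and $\|s_0^{N-1}\|_\infty\ge\rho-2qN^{-1/2}\ge40d_*^2qN^{-1/2}$. By Proposition \ref{pr:key},
\[
\|F_N(x-z)\|_\infty\ge(40/\pi^2-2)\,q\ge(20/\pi^2)\,q,
\]
which is \eqref{sep}. \qed

\subsection{Proof of Proposition \ref{pr:lower}}

We use the classical Jackson kernel. Let $k=\lceil d/2\rceil$, and let $g$ be the polynomial of degree $k-1$ defined by
\[
g(\sin^2\phi)=\Big(\frac{\sin k\phi}{k\sin\phi}\Big)^2.
\]
Then $g(0)=1$, and $0\le g(r)\le\min\{1,1/(k^2r)\}$ for $0<r\le1$. The sequence $s_t=g(t/N)^2$ is a polynomial in $t$ of degree $2k-2\le d-1$. Hence $(1-\Delta)^ds=0$, so $s\in\cS_d$. Finally, $\|s_0^{N-1}\|_\infty=1$ and
\[
N^{1/2}\|F_Ns\|_\infty\le\sum_{t=0}^{N-1}s_t
\le1+\int_0^\infty\min\Big\{1,\frac{N^2}{k^4t^2}\Big\}\,dt
=1+\frac{2N}{k^2}\le\frac{9N}{d^2},
\]
as claimed. \qed

\end{document}
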